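# Phase Ordering in Weakly Coupled Map Lattices and Its Prediction by a Single Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a parameter-aware reservoir computer, trained on one site of a logistic map lattice and copied to all sites, anticipates a transition from in-phase to anti-phase order. We prove both the transition and its prediction for the noise-free square lattice at weak coupling $\varepsilon$ and infinite observation time. Write $\mu=\mu_0+s\varepsilon$, where $\mu_0$ is the band-merging point. As $\varepsilon\to0$, the band phases follow an antiferromagnetic spin-flip process with explicit rates, and the order parameter $\theta$ descends in steps. It equals $1$ for $s<0$. It jumps to about $0.27$ on a large lattice for $0<s<s_1$, where the pattern is that of random sequential adsorption. It is at most $1/3$ for $s_1<s<2s_1$ and vanishes for $2s_1<s<4s_1$, away from the thresholds. Here $0.20<s_1<0.42$. A reservoir with small input scaling, trained only on in-phase data at other couplings, has the same limit.

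## 1. Introduction

Chaotic units can be strongly ordered in their direction of motion even when their amplitudes are irregular. Wang, Liu and Hu [1] described this order through the sign of the difference between successive iterates. In the logistic map the sign alternates until two chaotic bands merge. Past this crisis it slips at a rate that grows as the square root of the excess parameter [1,2]. In coupled map lattices (CMLs), the slips interact and produce anti-phase patterns and collective oscillations, which are known mainly from simulations [3,4].

The closest analytical work is that of Schmüser, Just and Kantz [5]. Using a formal weak-coupling expansion, they reduced a chain of piecewise linear maps near a crisis to a kinetic Ising model and found antiferromagnetic order. We borrow this picture. Markov limits have been proved for piecewise expanding interval maps [6]. The logistic lattice is not uniformly expanding, however, and its slips occur precisely at the critical point.

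Parameter-aware reservoir computing (PARC) can anticipate transitions from data recorded before them [7,8]. Dixit, Chauhan and Shrimali [9] combined it with local reservoirs [10] and numerically predicted the in-phase to anti-phase transition of a $50\times50$ lattice. Other recent studies examine how reservoirs reproduce crises and bifurcations [11,12], and Chen and Inubushi [13] prove bounds on extrapolated readout errors. A small one-step error does not by itself control an infinite-time average of a chaotic lattice. To our knowledge, neither this transition nor its prediction has been proved.

In this work we prove both at weak coupling. We obtain the transition points and the law of the final pattern, and we show that one reservoir recovers them while extrapolating in both $\mu$ and $\varepsilon$. The main step is a shadowing argument that controls volume and tolerates memory in the predictor. We do not derive the value $\mu\approx3.82$ observed in [9] at $\varepsilon=0.4$.

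## 2. Model System

**a. Single logistic map:** Let $f_\mu(x)=\mu x(1-x)$. The directional phase of an orbit is $S(t)=\operatorname{sign}(X_{t+1}-X_t)$, and $M$ is its time average. The bands merge at the real root $\mu_0\approx3.6786$ of $\mu^3-2\mu^2-4\mu-8$.

Put $f=f_{\mu_0}$, $\lambda=\mu_0-2$ and $c_k=f^k(1/2)$. Then

$$c_1=\mu_0/4,\qquad c_2=1/\mu_0,\qquad c_3=c_4=\dots=x^*=1-1/\mu_0,$$

with $f'(c_1)=-\mu_0\lambda/2$, $f'(c_2)=\lambda$ and $f'(x^*)=-\lambda$. The map exchanges the bands $D=[c_2,x^*]$ and $U=[x^*,c_1]$. We write $J=D\cup U$.

**b. Coupled map lattice:** On the periodic $L\times L$ lattice, with $L\ge3$,

$$X_{t+1}(i)=(1-\varepsilon)f_\mu(X_t(i))+\frac\varepsilon4\sum_{j\sim i}f_\mu(X_t(j)).\tag{1}$$

The order parameter is

$$\theta=\limsup_{T\to\infty}\frac1T\sum_{t<T}\Big|\frac1{L^2}\sum_iS^{(i)}(t)\Big|.$$

Everything below also holds with $\liminf$. A *pattern* $\chi\in\{\pm1\}^{L^2}$ assigns site $i$ to $D$ at even times and $U$ at odd times if $\chi_i=1$, and the reverse if $\chi_i=-1$.

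We treat true and predicted dynamics together. Fix $s$, set $\mu=\mu_0+s\varepsilon$, and define

$$P_i(X)=\frac{s}{\mu_0}f(X(i))+\frac14\sum_{j\sim i}\big[f(X(j))-f(X(i))\big].$$

A family of systems

$$X_{t+1}=f(X_t)+\varepsilon\,p_t(X_0,\dots,X_t)\tag{2}$$

is *admissible* if the $p_t$ are $C^1$ for states in $[0,1]$ and, uniformly in $t$, $i$ and the arguments:

- **(A1)** $p_t(i)-P_i(X_t)\to0$ as $\varepsilon\to0$;
- **(A2)** $\sum_{t'\le t}\sum_j|\partial p_t(i)/\partial X_{t'}(j)|$ is bounded.

The lattice (1) is admissible. By (A1), $|p_t(i)|\le C_0$ for some constant $C_0$, so orbits starting in $J$ remain within $O(\varepsilon)$ of $J$.

## 3. Reservoir Computing

### Reservoir Architecture

We use the network of [9], with the coupling as a second parameter input:

$$\mathbf r(t+1)=(1-\alpha)\mathbf r(t)+\alpha\tanh\big(\mathbf W_{\rm res}\mathbf r(t)+\sigma\mathbf W_0\mathbf u(t)\big),\qquad \mathbf r(0)=0.$$

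The input $\mathbf u\in\mathbb R^7$ lists the states of a site and its four neighbors, followed by $\mu$ and $\varepsilon$. The entries of $\mathbf W_0$ are independent and uniform on $[-1,1]$. The output is $\mathbf W_{\rm out}\tilde{\mathbf r}(t+1)$, where the tilde squares the even-numbered nodes.

We fix $N_r\ge476$ nodes and take

$$0\le1-\alpha\le\sigma^4,\qquad\|\mathbf W_{\rm res}\|_\infty\le\sigma^4,\qquad\beta=\sigma^{12},$$

where $\beta$ is the ridge parameter.

### Training Process

Choose five nonzero values of $\mu$ and five values of $\varepsilon$. At each of the 25 pairs, record 126 consecutive inputs and next states at one site of (1), and fit $\mathbf W_{\rm out}$ by ridge regression. All runs may be in-phase, for example with $\mu\in[3.56,3.62]$ and $\varepsilon$ near $0.4$.

Let $F(\mathbf u)$ denote the right side of (1). The following lemma is a version of the flat limit of kernel interpolation [14].

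**Lemma 1.** *For almost all choices of $\mathbf W_0$, the training couplings and the training initial conditions, the error $e_t=\mathbf W_{\rm out}\tilde{\mathbf r}(t+1)-F(\mathbf u(t))$ satisfies*

$$|e_t|+\sum_{t'\le t}\|\partial e_t/\partial\mathbf u(t')\|_1\le C\sigma$$

*for small $\sigma$. The bound is uniform over all $t$ and all input sequences with states in $[0,1]$, $\mu\in[3,4]$ and $\varepsilon\in[0,1]$.*

*Proof.* We first show that the data determine polynomials of degree at most four. At one parameter pair, evaluate the 126 monomials of degree at most four in the five states at the 126 times. The resulting determinant is a polynomial in $\varepsilon$ and the initial condition.

This polynomial is not zero. Set $\varepsilon=0$ and give the five sites the initial values $R^{5^j}$, $j=0,\dots,4$. The entries are then polynomials in $R$ of degrees $2^tn_a$, where the integers $n_a$ attached to different monomials are distinct. By the rearrangement inequality, exactly one term of the determinant has top degree.

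So, almost surely, a quartic vanishing on the data vanishes identically at each parameter pair. Since the pairs form a $5\times5$ grid, it is zero.

Next let $\ell_n=(\mathbf W_0\mathbf u(t))_n$. By induction, $\mathbf r$ and the sum of its input derivatives are $O(\sigma)$. Hence

$$r_n(t+1)=\sigma\ell_n-\tfrac13\sigma^3\ell_n^3+O(\sigma^5),\qquad r_n(t+1)^2=\sigma^2\ell_n^2-\tfrac23\sigma^4\ell_n^4+O(\sigma^6),$$

and the summed derivatives of the remainders obey the same bounds.

Powers of linear forms span the homogeneous polynomials of each degree. Almost surely, therefore, the pairs $(\ell_n,\ell_n^3)$ at odd nodes span the $7+84$ dimensions of degrees one and three. The pairs $(\ell_n^2,\ell_n^4)$ at even nodes span the $28+210$ dimensions of degrees two and four.

Since $F$ is a quartic without constant term, some readout represents it with error $O(\sigma^2)$, using weights $O(\sigma^{-3})$ at odd nodes and $O(\sigma^{-4})$ at even nodes. Its ridge objective is $O(\sigma^4)$. The minimizer thus has training error $O(\sigma^2)$ and norm $O(\sigma^{-4})$.

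The trained output is consequently a quartic plus a remainder that is $O(\sigma)$, together with its summed derivatives. That quartic is within $O(\sigma)$ of $F$ on the data. By the first part, its coefficients are within $O(\sigma)$ of those of $F$. ∎

### Prediction Process

A copy of the trained reservoir is placed at every site. At each step it receives the current predictions for that site and its neighbors. By Lemma 1, **the predicted lattice is admissible whenever $\sigma=o(\varepsilon)$.** The training data do not depend on the target values of $s$, $\varepsilon$ or $L$.

Lemma 1 also gives two elementary guarantees at arbitrary coupling. They include $\varepsilon=0.4$ and the single map, $\varepsilon=0$.

**Proposition 1.** *Fix $\varepsilon\in[0,1]$, $\mu\in(3,4)$ and $L$.*

*(i) For each $T$ and almost every initial condition, all directional phases up to time $T$ are predicted exactly once $\sigma$ is small enough.*

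*(ii) If $\mu<\mu_0$ and all sites start in $(1/\mu,1-1/\mu)$, the prediction has $\theta=1$ and $M=0$ once $\sigma$ is small enough.*

*Proof.* (i) Each increment $X_{t+1}(i)-X_t(i)$ is a polynomial in $X_0$. It is nonzero, as uniform states show. Almost surely no increment vanishes, and the predicted orbit converges to the true one on a finite window.

(ii) Here $f_\mu(\mu/4)>1/\mu$. For small $a>0$, $f_\mu$ maps each of the intervals $[1/\mu+a,\,1-1/\mu-a]$ and $[1-1/\mu+a,\,\mu/4+a]$ into the interior of the other. Averaging over neighbors and adding a small error preserve these inclusions. ∎

## 4. Results

We first describe the passage of one map through its critical point. We then derive the dynamics of the pattern and show that its final state is permanent.

**Single logistic map:**

**Lemma 2.** *(i) There are probability measures $\nu_D$ on $D$ and $\nu_U$ on $U$ that $f$ exchanges. Their densities are bounded below, and the density $h$ of $\nu_D$ is continuous inside $D$. Under $f^2$, every absolutely continuous law on a band converges in total variation to the corresponding measure.*

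*(ii) There are $c>0$ and $\gamma>1$ such that, for $x\in J$ and $k\ge1$,*

$$|(f^k)'(x)|\ge c\gamma^k\min_{0\le j<k}|f^j(x)-1/2|.$$

*Proof.* Part (i) goes back to Ruelle [15]. With $x=1/2+\lambda z/(2\mu_0)$, the map $f^2$ on $D$ becomes

$$G(z)=-1+(2+g)z^2-gz^4,\qquad g=\lambda^3/8<0.6.$$

In the coordinate $z=\cos\varphi$, it has two smooth branches onto $[0,\pi]$, with absolute slope

$$\frac{2(2+g-2gz^2)}{\sqrt{(2+g-gz^2)(2-gz^2)}}>1.2.$$

A smooth expanding map with finitely many full branches has a continuous positive invariant density, to which all densities converge in $L^1$ [16]. This gives (i).

For (ii), let $z_j=G^j(z)$ and note that $|G'(z)|\ge2.8|z|$. Let $j<m$ be the last index with $|z_j|<1/2$. If there is none, $|(G^m)'|\ge1.4^m$. Otherwise the angle coordinate gives $|(G^j)'|\ge1.2^j\sqrt{1-z_j^2}$. Step $j$ contributes at least $2.8|z_j|$, and each later step at least $1.4$. Thus $|(G^m)'|\ge c\,1.2^m|z_j|$. An initial or final step in $U$ changes only the constant. ∎

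Define weights $\omega_0=-\mu_0\lambda^2/2$, $\omega_1=\lambda$ and $\omega_l=(-\lambda)^{2-l}$ for $l\ge2$. Set

$$Z(m)=\sum_{l\ge0}\omega_l\big[f^{l+1}(m)-c_{l+1}\big],\qquad A=-\frac1{\mu_0}\sum_{l\ge0}\omega_lc_{l+1}=\frac{\mu_0\lambda^2}8-\frac{2\lambda}{\mu_0^2}\approx1.0475.$$

The function $Z$ is continuous on $J$. For neighbor states $m_1,\dots,m_4\in J$, put

$$\kappa^*=-As+\frac14\sum_jZ(m_j),\qquad b=\frac{\mu_0^2\lambda^2}2.$$

**Lemma 3.** *(i) In an admissible system, let $X_\tau(i)=1/2+\sqrt\varepsilon\,y$ with $y$ bounded, and let the neighbors lie within $O(\varepsilon)$ of $m_j\in J$. For each fixed $k\ge3$,*

$$X_{\tau+k}(i)=x^*+\varepsilon(-\lambda)^{k-3}\big[by^2+\kappa^*+O(\lambda^{-k})+o(1)\big],\tag{3}$$

*where the constant in $O(\lambda^{-k})$ depends only on $s$.*

*(ii) $\min_DZ=0$, and $\zeta=\min_UZ$ satisfies $0.874<\zeta<1.759$.*

*Proof.* (i) For $1\le l\le k$, the site stays within $O(\varepsilon)$ of $c_l$ and its neighbors within $O(\varepsilon)$ of $f^l(m_j)$. To first order, the perturbation added at step $\tau+l$ is multiplied by $f'(c_{l+1})\cdots f'(c_{k-1})=(-\lambda)^{k-3}\omega_l$. By (A1),

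$$p_{\tau+l}(i)=\frac s{\mu_0}c_{l+1}+\frac14\sum_j\big[f^{l+1}(m_j)-c_{l+1}\big]+o(1).\tag{4}$$

The sum of these values over all $l$, with weights $\omega_l$, is $\kappa^*$. The initial offset contributes $-\mu_0\omega_0y^2=by^2$.

(ii) For $m\in D$, every term of $Z(m)$ is nonnegative, and $Z(1/2)=0$.

For $m\in U$, use $c_1-x^*=\lambda^2/(4\mu_0)$ and $x^*-c_2=\lambda/\mu_0$. The first two terms sum to at least $\lambda^4/8+\lambda^2/\mu_0=Z(x^*)=1.758\ldots$. The remaining terms sum to at least $-\frac{5\lambda}{4\mu_0}(1-\lambda^{-2})^{-1}=-0.884\ldots$. The bounds follow, since $x^*\in U$. ∎

Without a slip, the site would be in $U$ at time $\tau+3$. It therefore changes phase when $by^2+\kappa^*<0$. Part (ii) shows that a neighbor in the opposite band always opposes the slip.

**Coupled map lattice:**

Let $\chi(u)$ be the continuous-time Markov process on patterns, started from all $+1$, in which a site with $k$ opposite neighbors flips at rate

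$$q_k=\frac{h(1/2)}{\sqrt b}\;\mathbb E\sqrt{\max(-\kappa^*,0)}.\tag{5}$$

Here the $m_j$ are independent, $k$ of them with law $\nu_U$ and the others with law $\nu_D$. By Lemmas 2 and 3,

$$q_k>0\iff s>ks_1,\qquad s_1=\frac{\zeta}{4A}\in(0.20,\,0.42).\tag{6}$$

Let $\nu_\chi$ be the product of $\nu_D$ over sites with $\chi_i=1$ and $\nu_U$ over the rest. In both theorems, $L$ and $s$ are fixed, and $X_0$ has any fixed probability density on $D^{L^2}$. Both apply to every admissible system. **In particular, they apply to the true lattice and to the reservoir prediction with $\sigma=o(\varepsilon)$.**

**Theorem 1.** *Let $\varepsilon\to0$, with $n$ even and $n\sqrt\varepsilon\to u>0$. The law of $X_n$ converges in total variation to $\sum_\chi\mathbb P(\chi(u)=\chi)\,\nu_\chi$.*

**Theorem 2.** *Let $L\ge4$ be even and let $s$ lie in one of the intervals below. Then $\chi(u)$ is almost surely absorbed in a pattern $\chi(\infty)$. As $\varepsilon\to0$, the infinite-time order parameter $\theta$ converges in law to $|L^{-2}\sum_i\chi_i(\infty)|$, which takes the following values.*

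| Range | Final pattern | Limit of $\theta$ |
|---|---|---|
| $s<0$ | in-phase | $1$ |
| $0<s<s_1$ | jammed random sequential adsorption | $1-2\varrho_L$ |
| $s_1<s<2s_1$ | at least two opposite neighbors per site | at most $1/3$ |
| $2s_1<s<3s_1$ | checkerboard, possibly with straight walls | $0$ |
| $3s_1<s<4s_1$ | checkerboard | $0$ |

Here $\varrho_L\in[1/5,1/2]$ is the random fraction of sites occupied when sites are tried in random order and accepted if no neighbor is occupied. Its large-$L$ value is known numerically to be about $0.3641$ [17], which gives $\theta\approx0.272$.

*Comparison with kicked maps.* To prove Theorem 1, we concentrate the coupling into rare kicks on otherwise independent maps. By approximation in $L^1$ and linearity, we may take $X_0$ uniform on a box inside $D^{L^2}$.

Fix a small $\eta>0$ and a large $K$. Constants $C$ do not depend on $\eta$ or $K$. Limits $o(1)$ are taken as $\varepsilon\to0$ with everything else fixed.

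Partition $J$ according to the signs of $f^j(x)-1/2$ for $0\le j\le l$. By the expansion in Lemma 2, the cells shrink to points as $l\to\infty$. Let $\tilde Z$ be the step function that equals $Z$ at the midpoint of each cell.

The *kicked system* is

$$Y_{t+1}=f(Y_t)+\varepsilon\kappa_t,$$

with the same initial law as $X$. Site $i$ makes a *visit* at time $\tau$ if $Y_\tau(i)=1/2+\sqrt\varepsilon\,y$ with $|y|\le K$. In that case

$$\kappa_{\tau+2}(i)=-As+\frac14\sum_{j\sim i}\tilde Z(Y_\tau(j)).$$

All other kicks vanish. After a visit with kick $\kappa$, we have $Y_{\tau+3}(i)=x^*+\varepsilon(by^2+\kappa)+O(\varepsilon^2)$.

Write $d_t(i)=|Y_t(i)-1/2|$ and $\bar\kappa=A|s|+\max|Z|$. Call an orbit on $[0,n]$ *good* if:

- **(G1)** it has at most $N$ visits, separated from each other and from time $n$ by at least $\log^2(1/\varepsilon)$ steps;
- **(G2)** every visit has $|y|\ge y_0$ and $by^2\le bK^2-\bar\kappa-1$;
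- **(G3)** $\varepsilon\sum d_t(i)^{-2}\le\eta$, summed over the pairs $(i,t)$ with $t<n$ that are not visits;
- **(G4)** $Y_0$ is at least $\varepsilon^{1/4}$ from the boundary of the box.

**Lemma 4.** *Given $\eta$, one can choose $K$, $N$ and $y_0>0$, independently of $\tilde Z$, so that $Y$ is good with probability at least $1-\eta-o(1)$. Moreover, the conclusion of Theorem 1 holds for $Y_n$, with the rates $\tilde q_k$ obtained from $\tilde Z$ in place of $Z$.*

*Proof.* Take $bK^2>\bar\kappa+1$, and split $[0,n]$ into blocks of even length $B\asymp\varepsilon^{-1/4}$. Start one block from $\nu_\chi$, and let $Y^\circ$ be the orbit without kicks.

For a time $\tau$ at which site $i$ is assigned to $D$, let $E$ be the event that this site of $Y^\circ$ makes a visit. Its probability is $2K\sqrt\varepsilon\,h(1/2)(1+o(1))$. Apply only the kick due to this visit. Condition on $E$ and on the cells containing the four neighbors. The sites are then independent.

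The variable $y$ is asymptotically uniform on $[-K,K]$. So the law of $Q=(Y_{\tau+3}(i)-x^*)/\varepsilon$ converges in total variation to that of $by^2+\kappa$. Up to an arbitrarily small error, this is a finite mixture of uniform laws on closed intervals not containing zero.

Iterate one of the corresponding intervals near $x^*$ until it reaches distance $0.01$ from $x^*$. This takes $O(\log(1/\varepsilon))$ steps. By bounded distortion near the repelling fixed point, the image has length bounded below and carries a density with uniformly Lipschitz logarithm. Such densities are bounded by a multiple of the invariant density and form a precompact set in $L^1$. Lemma 2 now gives two facts, conditionally on $E$.

1. With probability $1-o(1)$, for the rest of the block no other site makes a visit and site $i$ stays at least $\varepsilon^{0.3}$ from $1/2$. This uses $B\varepsilon^{0.3}\to0$.
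2. Suppose at least $\log^2(1/\varepsilon)$ steps remain. Then the final law is within $o(1)$ of $\nu_\chi$ on $Q>0$, and of $\nu_{\chi^i}$ on $Q<0$, where $\chi^i$ has spin $i$ reversed.

Both facts also hold for $Y^\circ$, with $\kappa=0$. Multiple visits, and visits in the last $\log^2(1/\varepsilon)$ steps, thus have total probability $o(B\sqrt\varepsilon)$.

Each site has $B/2$ opportunities for a visit. A visit causes a flip with probability $K^{-1}\mathbb E\sqrt{\max(-\kappa,0)/b}+o(1)$. The final law of $Y^\circ$ is exactly $\nu_\chi$. Correcting it on each event $E$ shows that the final law of $Y$ is

$$\nu_\chi+B\sqrt\varepsilon\sum_i\tilde q_{k(i)}(\nu_{\chi^i}-\nu_\chi)+o(B\sqrt\varepsilon)\tag{7}$$

in total variation, where $k(i)$ counts the opposite neighbors of $i$.

The first block starts from a density bounded by a multiple of that of $\nu_{+}$, where $+$ is the in-phase pattern. With probability $1-o(1)$ it has no visit, and its final law is within $o(1)$ of $\nu_+$. The errors in (7) sum to $o(1)$ over the $O(1/(B\sqrt\varepsilon))$ blocks. This proves convergence. By maximal coupling, it also lets us assume, outside an event of probability $o(1)$, that each later block starts from a mixture of the $\nu_\chi$.

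The expected number of visits is then $O(K)$. The expected numbers violating the two inequalities of (G2) are $O(y_0)$ and $O(1/K)$.

For (G3), each step of a site of $Y^\circ$ contributes $O(\sqrt\varepsilon/K)$ in expectation, giving $O(1/K)$ in total. Outside the exceptions in fact 1, a kicked site adds at most $B\varepsilon^{0.4}=o(1)$ in the rest of its block.

Condition (G4) has probability $1-o(1)$. Markov's inequality finishes the proof, with $K$ chosen first and then $N$ and $y_0$. ∎

**Lemma 5.** *Let $\eta$ be small and $\|\tilde Z-Z\|_\infty\le\eta y_0^2/(2N)$. For small $\varepsilon$, every good orbit $Y$ has a companion orbit $X$ of (2), starting in the box, such that $X_n=Y_n$, each $X_t(i)-1/2$ with $t<n$ has the sign of $Y_t(i)-1/2$, and*

$$\Big|\det\frac{\partial X_n}{\partial X_0}\Big|\le e^{C\eta}\prod_{t<n}\prod_i|f'(Y_t(i))|.\tag{8}$$

*Proof.* We suppress the site index. Define

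$$\Lambda_t=\sum_{k=1}^{n-t}\frac1{|f'(Y_t)\cdots f'(Y_{t+k-1})|},\qquad R_t=\sum_{j=0}^{n-1-t}\frac{\gamma^{-j}}{d_{t+j}}.$$

All $d_t$ are at least $y_0\sqrt\varepsilon$, so $R_t=O(\varepsilon^{-1/2})$.

*Step 1: expansion.* We claim that, for small $\varepsilon$,

$$\Lambda_t\le CR_t,\qquad\Lambda_{\tau+k}\le3\quad\text{for each visit }\tau\text{ and fixed }k\ge3.\tag{9}$$

After the last kick of the site, the first bound follows from Lemma 2(ii). We work backward through its visits.

Suppose the first bound holds from time $\tau+3$ on. At time $\tau+k$ the site is within $O(\varepsilon)$ of $x^*$. It has $|f'|\ge1.5$ until it leaves the $0.02$-neighborhood of $x^*$. If it leaves, the accumulated derivative is by then at least of order $1/\varepsilon$. Hence $\Lambda_{\tau+k}\le2+o(1)$.

For $t\le\tau+2$, back to the previous kick, $\Lambda_t$ is at most $1+\Lambda_{\tau+3}\le4$ times the part of its sum ending at time $\tau+3$. Lemma 2(ii) bounds that part. The constant does not grow during the induction, which proves (9).

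*Step 2: a tube with small distortion.* Consider all sequences with $X_n=Y_n$ and $|X_t-Y_t|\le\delta_t$ for $t<n$. Here $\delta_t=\eta d_t/N$ at visits, and $\delta_t=C_1\varepsilon R_t$ otherwise. All $\delta_t$ are $O(\sqrt\varepsilon)$. We claim that

$$\sum_{i,t}\delta_t/d_t\le C\eta.\tag{10}$$

Visits contribute at most $\eta$. The rest is a sum of terms $C_1\varepsilon\gamma^{-j}/(d_td_{t+j})$ in which $t$ is not a visit. Those in which $t+j$ is not a visit either total at most $C\eta$, by (G3) and the inequality $2xy\le x^2+y^2$.

Now suppose $t+j$ is a visit. The terms with $d_t\ge\varepsilon^{1/4}$ total $O(\varepsilon^{1/4})$. If $d_t<\varepsilon^{1/4}$, the orbit subsequently lingers near $x^*$, so $j\ge c\log(1/\varepsilon)$. These terms total $o(1)$ as well, proving (10).

Since $f'$ is proportional to $x-1/2$, the sides of $1/2$ are preserved throughout the tube. Every product of derivatives at distinct pairs $(i,t)$ is within a factor $e^{C\eta}\le2$ of its value on $Y$.

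*Step 3: a true orbit in the tube.* Put $a_t=f'((X_t+Y_t)/2)$, so that $f(X_t)-f(Y_t)=a_t(X_t-Y_t)$. Define a continuous map $X\mapsto X'$ on the tube by

$$X'_t=Y_t+\varepsilon\sum_{k=0}^{n-1-t}\frac{\kappa_{t+k}-p_{t+k}(X)}{a_t\cdots a_{t+k}}.$$

A fixed point satisfies (2). By (9), $|X'_t-Y_t|\le2\varepsilon(\bar\kappa+C_0)\Lambda_t\le C_1\varepsilon R_t$, for a constant $C_1$ independent of $\eta$ and $K$.

At a visit $\tau$ we need the cancellation built into the kick. We have

$$\frac{a_\tau(X'_\tau-Y_\tau)}{\varepsilon}=\sum_{k\ge0}\frac{\kappa_{\tau+k}-p_{\tau+k}(X)}{a_{\tau+1}\cdots a_{\tau+k}}.$$

For fixed $k$, the denominator tends to $\omega_0/\omega_k$, and $p_{\tau+k}$ is given by (4). By (9), the terms beyond any fixed $k_0$ sum to $O(\lambda^{-k_0})$. The right side is therefore $(\kappa_{\tau+2}-\kappa^*)/\omega_0+o(1)$, of modulus at most $\|\tilde Z-Z\|_\infty+o(1)$.

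Since $|a_\tau|\ge d_\tau$ and $d_\tau^2\ge y_0^2\varepsilon$, it follows that $|X'_\tau-Y_\tau|\le\delta_\tau$. The tube maps into itself, and Brouwer's theorem gives a fixed point. By (G4), it starts in the box.

*Step 4: volume.* Let $H_t=f(X_t)+\varepsilon p_t-X_{t+1}$ for $0\le t<n$. The change of variables $(X_0,\dots,X_n)\mapsto(X_0,H)$ has determinant $\pm1$. Computing the determinant of $(H,X_n)$ in both sets of variables gives

$$\Big|\det\frac{\partial X_n}{\partial X_0}\Big|=\Big|\det\frac{\partial H}{\partial(X_0,\dots,X_{n-1})}\Big|=|\det(\mathsf B+\varepsilon\mathsf E)|.$$

Here $\mathsf B$ has diagonal entries $f'(X_t(i))$ and entries $-1$ linking $(i,t)$ to $(i,t+1)$. The matrix $\mathsf E$ contains the derivatives of $p$.

The absolute row sums of $\mathsf B^{-1}$ are at most $2\Lambda_t$, and those of $\mathsf E$ are bounded by (A2). Hadamard's inequality gives

$$|\det(I+\varepsilon\mathsf B^{-1}\mathsf E)|\le\exp\Big(C\varepsilon\sum_{i,t}\Lambda_t\Big).$$

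By (9) and the Cauchy–Schwarz inequality,

$$\varepsilon\sum_{i,t}\Lambda_t\le C\varepsilon\sum_{i,t}d_t^{-1}\le C(\varepsilon nL^2)^{1/2}(\eta+N/y_0^2)^{1/2}\to0.$$

Finally, (10) compares $\det\mathsf B$ with the product in (8). ∎

*Proof of Theorem 1.* We first check that a good orbit is determined by its endpoint and its signs relative to $1/2$. Let $Y$ and $Y'$ share these data, and pull both back from time $n$. They can first differ only at a step where their kicks differ.

If both are kicked there, the kicks agree, because by (G1) the neighbors' signs determine $\tilde Z$. Suppose only $Y$ is kicked, after a visit with coordinate $y$. The corresponding three preimages in $Y'$ lie near $c_2$, $c_1$ and $1/2$, so none was produced by a kick. The last has coordinate $y'$ with

$$by'^2=by^2+\kappa+o(1)<bK^2,$$

by (G2). Then $Y'$ also makes a visit and is kicked, a contradiction.

Thus distinct good orbits with the same endpoint have distinct companions. By the area formula and Sard's theorem, the density of $X_n$ at almost every point is the sum, over its preimages, of the initial density divided by the Jacobian. The same holds for $Y_n$. Its Jacobian is the product in (8), because the kicks are locally constant almost everywhere.

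Lemma 5 therefore gives, for every Borel set $\mathcal A$,

$$\mathbb P(X_n\in\mathcal A)\ge e^{-C\eta}\,\mathbb P(Y_n\in\mathcal A,\ Y\text{ good}).$$

So the laws of $X_n$ and $Y_n$ differ by at most $C\eta+o(1)$ in total variation. Apply Lemma 4. Then let $\tilde Z\to Z$, which makes $\tilde q_k\to q_k$, and finally let $\eta\to0$. ∎

*Passage to infinite time.* Theorem 1 covers times of order $\varepsilon^{-1/2}$. The next lemma holds for every orbit and is uniform in $L$.

**Lemma 6.** *Let $0\le k\le4$ and $s<ks_1$. Let $\chi$ be a pattern in which every site has at least $k$ opposite neighbors. Suppose that at some even time every site lies in its assigned band, at least $\sqrt\varepsilon$ from the endpoints.*

*For small $\varepsilon$, each site then stays within $O(\varepsilon)$ of its assigned band forever. Moreover, $S^{(i)}(t)=(-1)^t\chi_i$ except on a set of times of upper density $O(1/\log(1/\varepsilon))$.*

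*Proof.* Choose $a$ with $(\lambda-1)a>2C_0$, and put

$$D^\circ=[c_2+a\varepsilon,\ x^*-a\varepsilon],\qquad U^\circ=[x^*+a\varepsilon,\ c_1+C_0\varepsilon].$$

Whatever its neighbors do, a site in $D^\circ$ moves to $U^\circ$. A site in $U^\circ$ moves to $D^\circ$ unless it exceeds $c_1-(a+C_0)\varepsilon$. That can happen only one step after it comes within $\sqrt{(a+2C_0)\varepsilon}$ of $1/2$.

Argue by induction on time, and consider such an approach. At least $k$ neighbors are then within $O(\varepsilon)$ of $U$. By Lemma 3(ii),

$$by^2+\kappa^*\ge k\zeta/4-As=A(ks_1-s)>0.$$

By (3), there is a fixed number of steps after which the site is back in the correct set, $D^\circ$ or $U^\circ$, at distance $O(\varepsilon)$ from $x^*$. During these steps it is within $O(\varepsilon)$ of $c_1$, $c_2$ or $x^*$, and hence of its assigned band. This number of steps and these constants do not depend on the induction hypothesis, so the induction closes.

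The directional phase can be wrong only during these steps. The next approach to $1/2$ takes at least $c\log(1/\varepsilon)$ further steps. ∎

*Proof of Theorem 2.* We classify the absorbing patterns using (6).

For $s<0$, no flip occurs.

For $0<s<s_1$, a site flips only when all its neighbors agree with it. After a flip, neither it nor its neighbors can flip again. All eligible sites have the same rate $q_0$, so this is random sequential adsorption. The flipped sites end as a maximal independent set, whose density lies in $[1/5,1/2]$.

For $s_1<s<2s_1$, every flip increases the number of opposite bonds, so the process stops. Each site then has at least two opposite neighbors. If $N_\pm$ count the two spin values, counting opposite bonds gives $2N_\pm\le4N_\mp$. The mean spin is at most $1/3$ in modulus.

In the last two ranges, reverse the spins on one sublattice. For $3s_1<s<4s_1$, any site with a disagreeing neighbor can then flip. Every state can reach a constant one, which is a checkerboard in the original spins.

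For $2s_1<s<3s_1$, a site can flip when at least two neighbors disagree. These are the moves of zero-temperature Glauber dynamics, whose stripe states are familiar [18]. The number of disagreeing bonds never increases, so it is constant on a recurrent class.

Take a state of such a class with the most plus spins. No minus site has two plus neighbors, so the plus components are rectangles, stripes or the whole torus. A rectangle can be eroded from a corner, and a stripe of width one can be cut and retracted. Either would lower the number of disagreeing bonds.

The state is therefore constant, or consists of parallel stripes with widths and gaps of at least two. It is absorbing. Along each lattice line parallel to the stripes the original spins alternate, so their mean is zero.

In every case, each site of $\chi(\infty)$ has at least $k$ opposite neighbors, where $k$ is the least nonnegative integer with $s<ks_1$. Choose $u$ so that $\chi(u)$ is absorbed with probability at least $1-\eta$.

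Under any $\nu_\chi$, all sites are at least $\sqrt\varepsilon$ from the band endpoints with probability $1-o(1)$. By Theorem 1, the hypothesis of Lemma 6 holds at time $n$ with probability at least $1-\eta-o(1)$, and the law of the pattern converges to that of $\chi(u)$. On that event,

$$\theta=\Big|\frac1{L^2}\sum_i\chi_i\Big|+O\Big(\frac1{\log(1/\varepsilon)}\Big).$$

Letting $\eta\to0$ completes the proof. ∎

## 5. Conclusion

We have proved an in-phase to anti-phase transition in the noise-free logistic lattice at weak coupling. Opposite neighbors suppress the crisis-induced slips of a site. As a result, order is lost in steps at $\mu=\mu_0+ks_1\varepsilon$, to first order in $\varepsilon$, and the resulting patterns last forever.

A reservoir trained at one site on in-phase data has the same limiting transition points, slip rates and law of the final pattern. This turns the numerical finding of [9] into an infinite-time guarantee in the weak-coupling regime. It also shows that a single reservoir can extrapolate in both $\mu$ and $\varepsilon$, which [9] left for future work.

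Several questions remain. First, at $\varepsilon=0.4$ we have only Proposition 1, and the persistence of in-phase order up to $\mu\approx3.82$ is unproved. Second, Theorem 1 takes $\varepsilon\to0$ at fixed $L$, although Lemma 6 is uniform in size. Third, for $s>4s_1$ no pattern is absorbing, so our control ends at times of order $\varepsilon^{-1/2}$. Finally, Lemma 1 assumes small input scaling, weak recurrence and exact arithmetic, and does not cover the hyperparameters used in [9]. Theorems 1 and 2 apply to any other predictor for which (A1) and (A2) can be verified.
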